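\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{defi}{Definition}

\title{On regular color-critical graphs: their existence, connectivity, and possible degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $r\ge4$ there are infinitely many $r$-regular, $r$-connected, edge-color-critical $4$-chromatic graphs. This settles a conjecture of Dirac from 1960 and a conjecture of Erd\H{o}s from 1989. Our graphs quadrangulate nonorientable surfaces and can be chosen to have arbitrarily large odd girth. Their criticality follows from a criterion for quadrangulations that does not depend on the genus. We also consider higher chromatic numbers. We show that infinitely many $r$-regular $k$-critical graphs exist whenever $k\ge4$ and $r>k-2+\sqrt{k-2}$, and we deduce from a theorem of Molloy and Reed that this condition is also necessary for all large $k$.
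\end{abstract}

\section{Introduction}

In a color-critical graph every edge is needed to keep the chromatic number up. Critical $3$-chromatic graphs are the odd cycles, so all their degrees are $2$. For chromatic number $4$ one may still expect that criticality puts a strong restriction on the degrees. Two old conjectures predict that it does not. Dirac \cite{Dirac} conjectured in 1960 that there are $r$-connected $4$-critical graphs for every $r\ge3$, and Erd\H{o}s \cite{Erdos} conjectured in 1989 that there are $r$-regular ones for every $r\ge3$. We refer to \cite{DMP1} for the history of both problems.

Simonovits \cite{Sim} and Toft \cite{Toft} showed that the minimum degree of a $4$-critical graph can be arbitrarily large, but their graphs are not regular. Regular examples were found degree by degree. For $r=3$ the only one is $K_4$. Gallai \cite{Gallai} settled the case $r=4$, Jensen \cite{Jensen} the case $r=5$, and Pyatkin \cite{Pyatkin} the case $r=6$. Dobrynin, Mel'nikov, and Pyatkin \cite{DMP1,DMP2} found circulant examples for the even values $r\le16$. We know of no further published cases.

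Our starting point is the paper of Simonyi and Tardos \cite{ST} on $4$-chromatic Schrijver graphs. They find spanning subgraphs of these graphs that quadrangulate the Klein bottle and prove that, with two exceptions, these subgraphs are $4$-critical. Infinitely many of them are $4$-regular. The value $4$ is dictated by Euler's formula, and this suggests looking for larger degrees on surfaces of larger genus. Here we show that this plan can be carried out for every degree.

We first fix the terminology. Graphs are finite and simple unless we say otherwise, and connectivity means vertex-connectivity. Colorings are always proper. Surfaces are connected, and a \emph{closed} surface is a compact one without boundary. A \emph{quadrangulation} is a graph embedded in a closed surface so that each face is a disc with four sides. A simple closed curve is \emph{one-sided} if it has a neighborhood that is a M\"obius band with the curve as its midline.

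\begin{defi}
A graph is \emph{$k$-critical} if its chromatic number is $k$ and all its proper subgraphs are $(k-1)$-colorable.
\end{defi}

Our main result proves the two conjectures with the same graphs.

\begin{thm}\label{thm:main}
For all integers $r\ge4$ and $g$ there are infinitely many $r$-regular, $r$-connected, $4$-critical graphs that contain no odd cycle of length at most $g$.
\end{thm}

For higher chromatic numbers not every degree is possible. We determine where the boundary lies.

\begin{thm}\label{thm:general}
Let $k\ge4$.
\begin{enumerate}
\item If $r>k-2+\sqrt{k-2}$, then there are infinitely many $r$-regular $k$-critical graphs.
\item There is an absolute constant $k_0$ such that if $k\ge k_0$ and $r\le k-2+\sqrt{k-2}$, then there are only finitely many.
\end{enumerate}
\end{thm}

For $k=4$ and $k=5$ the first part covers all $r\ge k$. By Brooks' theorem the only regular $k$-critical graph of smaller degree is $K_k$, so the answer is complete in these two cases as well.

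The proof of Theorem~\ref{thm:main} takes three sections. In Section~\ref{sect:struct} we construct regular quadrangulations that are bipartite apart from a single M\"obius ladder, and we determine their connectivity. In Section~\ref{sect:chrom} we show that they are not $3$-colorable. Section~\ref{sect:crit} contains the proof that all their edges are critical. Theorem~\ref{thm:general} is proved in Section~\ref{sect:higher}, and the last section lists some open problems.

Several of our tools are known. The non-$3$-colorability belongs to a line of results started by Youngs \cite{Youngs}, and is a special case of a theorem of Archdeacon, Hutchinson, Nakamoto, Negami, Ota \cite{AHNNO} and Mohar and Seymour \cite{MS}. For criticality we rely on a theorem of Gimbel and Thomassen \cite{GT} about the projective plane. The degree reducing operation of Section~\ref{sect:higher} is due to Emden-Weinert, Hougardy, and Kreuter \cite{EHK}, and the second part of Theorem~\ref{thm:general} is a short deduction from a deep result of Molloy and Reed \cite{MR}. The new ingredients are the construction of Section~\ref{sect:struct}, the criticality criterion of Section~\ref{sect:crit}, and a way of reducing degrees that keeps every edge critical and ends in an exactly regular graph. It is essential that the criterion is independent of the surface: for $r\ge5$ the genus of an $r$-regular quadrangulation is proportional to its order, so coloring theorems that require local planarity in terms of the genus cannot be used.

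\section{The structure of wide quadrangulations}\label{sect:struct}

\begin{defi}\label{defi:ladder}
An \emph{odd ladder} in a quadrangulation $G$ consists of a cycle $v_1v_2\dots v_{4m}$, called the \emph{rim}, and the $2m$ edges $v_iv_{i+2m}$, called the \emph{rungs}, with the following two properties (indices are modulo $4m$).
\begin{enumerate}
\item Each of the $2m$ cycles $v_iv_{i+1}v_{i+2m+1}v_{i+2m}$ bounds a face.
\item Deleting the rungs from $G$ leaves a bipartite graph.
\end{enumerate}
We call the vertices in the two classes of this bipartite graph \emph{black} and \emph{white}.
\end{defi}

The $2m$ faces of the ladder form a M\"obius band $B$. Its midline $\gamma$ crosses each rung once and meets no other edge. The two ends of a rung are in the same class. Hence the length of any cycle has the same parity as the number of its crossings with $\gamma$. In particular, contractible cycles are even.

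\begin{defi}\label{defi:wide}
A quadrangulation with an odd ladder is \emph{$\ell$-wide} if
\begin{enumerate}
\item[(W1)] every closed walk of length at most $\ell$ is contractible, and
\item[(W2)] every walk of length at most $\ell$ with both ends on the rim is homotopic, with its ends fixed, to a curve in $B$.
\end{enumerate}
\end{defi}

The main goal of this section is the following statement. Its last sentence will only be used in Section~\ref{sect:higher}.

\begin{thm}\label{thm:exist}
For all $r\ge4$ and $\ell\ge4$ there are arbitrarily large $r$-regular $\ell$-wide quadrangulations. If $r$ is odd and $p$ is an odd prime, then there is a $j$ such that their order can be $4p^jN$ for every large enough odd $N$.
\end{thm}

\subsection{The construction}

During the construction we allow parallel edges, and faces whose boundary repeats a vertex or an edge. Given an $r$-regular quadrangulation, we turn each face into a regular quadrangle with angles $2\pi/r$. This quadrangle is hyperbolic for $r\ge5$, and it is the Euclidean unit square for $r=4$. The surface becomes hyperbolic or flat, and its universal cover is the plane with the regular tiling in which $r$ quadrangles meet at each vertex. We write $T_r$ for the infinite graph of this tiling. The midline of a regular quadrangle is perpendicular to the sides it meets, so the midline of an odd ladder is a geodesic.

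\begin{lemma}\label{lem:tiling}
Let $r\ge4$. The graph $T_r$ is simple and each of its $4$-cycles bounds a face. From every vertex there are $r$ infinite paths that are disjoint apart from that vertex.
\end{lemma}

\begin{proof}
The dual tiling consists of right-angled $r$-gons. Thus $T_r$ is the Cayley graph of the group generated by the reflections $s_1,\dots,s_r$ in the sides of one of them. The defining relations are $s_i^2=1$ and $s_is_{i+1}=s_{i+1}s_i$, with indices modulo $r$. By Tits' solution of the word problem (see \cite{Davis}), two words are equal in this group if and only if they can be brought to a common form by commuting letters according to these relations and deleting pairs $s_is_i$. This gives the first sentence. It also shows that the nonempty alternating words $s_is_{i+2}s_is_{i+2}\cdots$, for $1\le i\le r$, are all different. They form the required paths.
\end{proof}

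It follows that for $\ell\ge4$ an $r$-regular $\ell$-wide quadrangulation is simple and all its $4$-cycles bound faces. We start the construction with an example that is very far from wide.

\begin{lemma}\label{lem:seed}
For every $r\ge5$ there is an $r$-regular quadrangulation with an odd ladder whose rim has length $4$. It has $4$ vertices if $r$ is odd and $6$ vertices if $r$ is even.
\end{lemma}

\begin{proof}
Take the M\"obius band with rim $v_1v_2v_3v_4$ and two rungs. Closing it with one more face gives $K_4$ on the projective plane. Alternatively, attach a cylinder of four faces to the rim and identify opposite points of its free boundary. This gives a $4$-regular quadrangulation with two more vertices $x$ and $y$. Here $x$ is adjacent to $v_1,v_3$, the vertex $y$ is adjacent to $v_2,v_4$, and two edges join $x$ and $y$. In both examples we have an odd ladder and a perfect matching that uses no rung.

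It is enough to show how to raise all degrees by $2$. Let $uv$ be an edge of the matching. Label the corners of a new quadrangle $u,v,u,v$ and glue two opposite sides according to the labels. The result is a M\"obius band bounded by two edges from $u$ to $v$. Cut the surface open along $uv$ and sew this band into the hole. This adds two edges parallel to $uv$ and keeps the odd ladder. We do this for every edge of the matching.
\end{proof}

Fix $r\ge5$ and cut the surface of Lemma~\ref{lem:seed} along the midline of the ladder. We obtain a compact connected hyperbolic surface $F$ whose boundary is a single closed geodesic. Four half-edges end on this boundary. They are equally spaced and come alternately from black and white vertices.

By a \emph{chord} of a hyperbolic surface with geodesic boundary we mean a geodesic arc that meets the boundary exactly at its two ends. By compactness, the chords of $F$ have length at least some $\delta>0$. The same bound holds in every cover of $F$.

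\begin{lemma}\label{lem:cover}
For every $R>0$ and every odd prime $p$ there is a connected normal cover $F'$ of $F$, whose degree is a power of $p$, with the following properties.
\begin{enumerate}
\item Every closed geodesic of $F'$ is longer than $2R$.
\item Every chord of $F'$ of length at most $R$ joins two different boundary components.
\item The number $c$ of boundary components of $F'$ is odd and at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The universal cover $\widetilde F$ is a convex subset of the hyperbolic plane bounded by disjoint lines. The free group $\pi=\pi_1(F)$ acts on it properly and cocompactly, and permutes the boundary lines transitively. Let $L$ be one of these lines. Its stabilizer is generated by an element $\beta$ whose axis is $L$.

The nontrivial elements of $\pi$ that move some point by at most $2R$ fall into finitely many conjugacy classes. Choose representatives $f_1,\dots,f_s$ of these. The elements $h$ for which $hL\ne L$ and $hL$ is within distance $R$ of $L$ fall into finitely many double cosets $\langle\beta\rangle h\langle\beta\rangle$. Choose representatives $h_1,\dots,h_t$. By increasing $R$ we may assume $t\ge1$. No $h_i$ commutes with $\beta$, as it does not preserve the axis of $\beta$.

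Free groups are residually finite $p$-groups \cite{Iwasawa}: any finite set of nontrivial elements is avoided by a normal subgroup whose index is a power of $p$. Let $\pi'$ be such a subgroup avoiding all the $f_i$ and all the commutators $[h_i,\beta]$, and let $F'=\widetilde F/\pi'$. The first property is immediate.

No $h_i$ belongs to $\langle\beta\rangle\pi'$, since otherwise it would commute with $\beta$ modulo $\pi'$. So no element of $\pi'$ takes $L$ to a different line within distance $R$. By normality the same is true for every boundary line, which is the second property. Finally, $c$ is the index of $\langle\beta\rangle\pi'$ in $\pi$. It is a power of $p$, and it is not $1$ because of $h_1$.
\end{proof}

We will glue copies of $F'$ together along the edges of a graph of large girth. We find this graph by a switching argument in the style of Erd\H{o}s and Sachs \cite{ES}.

\begin{lemma}\label{lem:girth}
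Let $c\ge3$ be odd and let $g$ be given. For every large enough odd $N$ there is a connected graph on $N$ vertices, of girth larger than $g$, in which one vertex has degree $c-1$ and all others have degree $c$.
\end{lemma}

\begin{proof}
The sum of the degrees is even, so we can start with a multigraph having these degrees. Suppose that its girth is $g'\le g$. Take an edge $uv$ of a shortest cycle. As $N$ is large, there is an edge $xy$ at distance more than $g$ from it. Replace these two edges by $ux$ and $vy$. A new cycle either contains an old path between $\{u,v\}$ and $\{x,y\}$, or it contains an old path from $u$ to $v$ and one from $x$ to $y$. Its length is more than $g$ in the first case and at least $2g'$ in the second. So we have fewer cycles of length $g'$ and no shorter ones. Repeating this step we reach girth larger than $g$.

Every component contains a cycle. The same switch, applied to edges of cycles in two different components, merges these components and creates no short cycle.
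\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $R$ be $\ell+1$ times the side length of a face. It is enough to construct $r$-regular quadrangulations with an odd ladder such that
\begin{enumerate}
\item[(a)] every closed geodesic is longer than $R$, and
\item[(b)] every geodesic arc of length at most $R$ with both ends on $\gamma$ lies in $\gamma$.
\end{enumerate}
Indeed, a non-contractible closed curve is homotopic to a closed geodesic that is not longer, so (a) implies (W1). To get (W2), extend the walk by half a rung at each end, and apply (b) to the geodesic arc homotopic to the resulting curve.

For $r=4$ we use the graphs $X_{h,n}$ of \cite{ST} with $n$ divisible by $4$. They are obtained from a cylindrical grid of $h$ cycles of length $n$ by joining opposite vertices of the first cycle and identifying opposite points of the last one. The first cycle is the rim of an odd ladder. Cutting along $\gamma$ leaves a flat M\"obius band of width $2h-1$ whose midline has length $n/2$. So (a) and (b) hold if $h$ and $n$ are large.

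Now let $r\ge5$. Take $F'$ from Lemma~\ref{lem:cover}, and let $\Gamma$ be a graph from Lemma~\ref{lem:girth} with girth larger than $R/\delta$. Since the cover is normal, the same number $4m$ of half-edges end on each boundary component of $F'$. Take a copy of $F'$ for each vertex of $\Gamma$. For each edge of $\Gamma$ glue together an unused boundary component from each of the two corresponding copies. We use an isometry that matches the half-edges of black vertices with those of white vertices. One boundary component remains. We identify its opposite points and call the resulting curve $\gamma$.

The half-faces along the boundary components fit together into faces, so we obtain an $r$-regular quadrangulation. The faces along $\gamma$ form a ladder with $2m$ rungs, and every edge other than these rungs joins a black and a white vertex. Thus the ladder is odd. If $r$ is odd and $F'$ has degree $p^j$, then there are $4p^jN$ vertices.

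Suppose that (b) fails. Taking a subarc between consecutive crossings, we find a geodesic arc of length at most $R$ that meets $\gamma$ exactly at its ends. The gluing curves cut it into at most $R/\delta$ chords, and each chord joins two different boundary components of its copy of $F'$. Hence there are at least two chords, and the copies visited form a walk in $\Gamma$ that never turns back along an edge. This walk starts and ends at the vertex of degree $c-1$. So it contains a cycle of length at most $R/\delta$, a contradiction.

Consider now a closed geodesic of length at most $R$. By (b) it does not cross $\gamma$. If it crossed another gluing curve, we would get a short cycle in $\Gamma$ in the same way. So it lies in a copy of $F'$ or it runs along $\gamma$. A boundary component of $F'$ is twice as long as $\gamma$, so both cases contradict the first property in Lemma~\ref{lem:cover}. This proves (a).
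\end{proof}

\subsection{Connectivity}

\begin{prop}\label{prop:conn}
For every $r\ge4$ there is an $\ell$ such that all $r$-regular $\ell$-wide quadrangulations are $r$-connected.
\end{prop}

\begin{proof}
Let $G$ be such a graph and let $A$ be a set of at most $r-1$ vertices. Call two vertices of $A$ related if they lie on a common face, and let $A_0$ be a class of the equivalence relation this generates. We show that all neighbors of $A_0$ outside $A$ are in one component of $G-A$. This is enough, since then any path of $G$ with ends outside $A$ can be rerouted around each of its maximal segments in $A$.

Choose one lift in $T_r$ of each vertex of $A_0$, so that the union $D$ of the closed faces at these lifts is connected. Let $D^+$ be $D$ together with the bounded components of its complement. Up to symmetry there are finitely many possibilities for $D^+$. So by (W1), if $\ell$ is large in terms of $r$, then distinct vertices of $D^+$ project to distinct vertices of $G$. In particular, at most $r-1$ of them project into $A$.

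The boundary of $D^+$ is a closed walk $W$ in $D$. No vertex of $W$ projects into $A$. Indeed, such a vertex would be one of the chosen lifts of $A_0$, and these are interior points of $D$. Now let $x$ be a vertex of $D$ that does not project into $A$. Follow the $r$ paths of Lemma~\ref{lem:tiling} from $x$ until they first meet $W$. They stay in $D^+$, so one of them projects to a path of $G-A$. Thus every neighbor of $A_0$ outside $A$ is in the component containing the projection of $W$.
\end{proof}

\section{The chromatic number of quadrangulations with an odd ladder}\label{sect:chrom}

The next lemma follows from the results of \cite{AHNNO,MS}. We include a short proof by the winding number method used in \cite{MS,ST}.

\begin{lemma}\label{lem:non3col}
A quadrangulation with an odd ladder is not $3$-colorable.
\end{lemma}

\begin{proof}
Suppose that $f$ is a coloring with the colors $0,1,2$. For an edge directed from $x$ to $y$ let $\omega(xy)\in\{-1,1\}$ be congruent to $f(y)-f(x)$ modulo $3$. Extend $\omega$ linearly to integer combinations of directed edges, where reversing an edge changes its sign. On a closed walk $\omega$ is divisible by $3$ and has the parity of the length. So it vanishes on the boundary of every face.

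Let $C$ be the directed rim and let $Z$ be the directed odd cycle $v_1v_2\dots v_{2m+1}$. The sum of the directed cycles $v_iv_{i+1}v_{i+2m+1}v_{i+2m}$ for $1\le i\le 2m$ is $2Z-C$. Hence
$$\omega(C)=2\omega(Z)\equiv2\pmod4.$$

Now orient the remaining faces arbitrarily and add up their boundaries. Each edge of the rim appears once, the rungs do not appear, and all other edges appear twice. So the sum has the form $C+2Z'$, where $Z'$ is an integer circulation that avoids the rungs. Such a circulation is a sum of directed cycles of a bipartite graph, so $\omega(Z')$ is even. This gives $\omega(C)=-2\omega(Z')\equiv0\pmod4$, a contradiction.
\end{proof}

\section{Critical edges}\label{sect:crit}

In this section we prove the following criterion. It makes no assumption on the degrees, and the constant in it is the same for all surfaces.

\begin{thm}\label{thm:crit}
Let $G$ be a $14$-wide quadrangulation of a closed surface $S$ other than the projective plane. If every $4$-cycle of $G$ bounds a face, then $G$ is $4$-critical.
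\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:crit}]
Choose $\ell\ge\max(14,g)$ large enough for Proposition~\ref{prop:conn}, and take the graphs of Theorem~\ref{thm:exist}. They are $r$-regular and $r$-connected. Their surfaces are covered by the plane and their $4$-cycles bound faces, so they are $4$-critical. Their odd cycles are non-contractible, and therefore longer than $g$.
\end{proof}

To color $G-e$ we will enclose the ladder and the edge $e$ in one M\"obius band, and fold the rest of the graph onto a single edge. This removes the genus from the problem and allows us to apply the following result.

\begin{thm}[Gimbel and Thomassen \cite{GT}]\label{thm:GT}
Let $H$ be a graph embedded in the projective plane so that all its contractible cycles have length at least $4$. If no subgraph of $H$ is a nonbipartite quadrangulation of the projective plane in this embedding, then $H$ is $3$-colorable.
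\end{thm}

The band is provided by the next lemma. Distances in this section are measured in the graph $G$.

\begin{lemma}\label{lem:band}
Let $G$ and $S$ be as in Theorem~\ref{thm:crit}. Let $P$ be a shortest path from the rim to some vertex, and let $K$ be the union of $P$ and the ladder. Then there is a M\"obius band $U\subset S$ that contains $K$ in its interior, has no vertex on its boundary, and satisfies the following. Every edge that meets the boundary of $U$ crosses it once, and joins a white vertex outside $U$ to a black vertex in $U$ whose distance from $K$ is at least $2$.
\end{lemma}

\begin{proof}
Let $X$ consist of all vertices at distance at most $2$ from $K$ and of the black vertices at distance $3$. The induced subgraph $G[X]$ is connected. An edge with exactly one end in $X$ is not a rung, so it has a black and a white end. By the choice of $X$ its end in $X$ is the black one, and this end has distance at least $2$ from $K$. Let $U_0$ be a thin closed neighborhood of $G[X]$ in $S$. It is a surface with boundary, and it has all the required properties except that it may not be a M\"obius band.

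We claim that every walk of length at most $7$ between vertices $z,z'$ of $K$ is homotopic, with fixed ends, to a curve in $B\cup P$. If both ends are on $P$, then the part of $P$ between them has length at most $7$, since $P$ is a shortest path. The claim then follows from (W1). Otherwise we may assume that $z$ is on the rim. Then $z'$ is either on the rim or at most $7$ steps from it along $P$. We extend the walk by these steps and apply (W2).

Connect each vertex of $X$ to $K$ by a fixed path of length at most $3$. An edge of $G[X]$ and the paths at its two ends form a walk to which the claim applies. Hence every closed curve in $U_0$ based at $v_1$ is homotopic to one in $B\cup P$, and so to one in $B$. It follows that $U_0$ lifts homeomorphically to the cover $\widehat S$ of $S$ that corresponds to the image of $\pi_1(B)$.

As $S$ is not the projective plane, its fundamental group has no torsion. So $\widehat S$ is a nonorientable surface with infinite cyclic fundamental group, that is, a projective plane with one point removed. The lift of $U_0$ is connected and contains a one-sided curve, so its complement in this projective plane is a union of disjoint open discs. Only one of them contains the removed point. Thus $U_0$ is a M\"obius band with holes, and the boundaries of the holes are contractible in $\widehat S$ and hence in $S$.

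A contractible simple closed curve in a surface bounds a disc \cite{Epstein}. The disc bounded by the boundary of a hole cannot contain $U_0$, since it contains no one-sided curve. So it is the closure of a component of $S\setminus U_0$. Adding all these discs to $U_0$ gives $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By Lemma~\ref{lem:non3col} it is enough to find a $3$-coloring of $G-e$ for every edge $e$. Apply Lemma~\ref{lem:band} to a shortest path from the rim to an end of $e$. The edge $e$ lies in $U$, as it has an end in $K$.

Every face whose boundary is in $U$ lies entirely in $U$. Otherwise it would contain the connected set $S\setminus U$, which would make this set a disc and $S$ a projective plane. In particular $B\subset U$.

Attach a disc to $U$ to get a projective plane, and put a new white vertex $w$ in this disc. Keep the vertices and edges inside $U$, and lead the edges that cross the boundary of $U$ to $w$. From each class of parallel edges keep only one. Call the embedded graph so obtained $H$. All edges of $H$ other than the rungs join a black and a white vertex. A contractible cycle crosses $\gamma$ an even number of times, so it is even and its length is at least $4$.

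Suppose that a subgraph of $H-e$ quadrangulates the projective plane. Then the interior of $e$ lies in an open disc bounded by a $4$-cycle $Q$ of $H-e$.

If $w$ is not on $Q$, then $Q$ bounds a face of $G$, and this face lies in $U$. The other side of $Q$ in the projective plane is a M\"obius band. So $e$ would run through the interior of a face of $G$, which is impossible.

If $w$ is on $Q$, then its two neighbors on $Q$ have distance at least $2$ from $K$, and the fourth vertex has distance at least $1$. So $Q$ is disjoint from the connected set formed by $K$ and the interior of $e$. This set then lies in the disc. This is again impossible, because $K$ contains a one-sided cycle.

By Theorem~\ref{thm:GT} the graph $H-e$ has a $3$-coloring. Use this coloring on the vertices in $U$. Give the color of $w$ to all white vertices outside $U$, and give another color to all black vertices outside $U$. These black vertices have only white neighbors, none of which is in $U$. Hence we obtain a proper $3$-coloring of $G-e$.
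\end{proof}

\section{Regular critical graphs of higher chromatic number}\label{sect:higher}

Throughout this section $k\ge4$ and $r\ge k-1$. (No $k$-critical graph has a vertex of smaller degree.) We put
$$a=r-k+2\qquad\mbox{and}\qquad M=a^2-(k-2).$$
The inequality $r>k-2+\sqrt{k-2}$ of Theorem~\ref{thm:general} says that $M>0$.

\subsection{Reducing the degrees}

The operation we use was introduced in \cite{EHK} to lower the maximum degree of a graph without changing its colorability. To be sure that it keeps all edges critical we work with a stronger notion of criticality.

\begin{defi}
To \emph{split} a vertex is to replace it by two nonadjacent vertices and to distribute its edges between them, each getting at least one. A graph of minimum degree at least $2$ is \emph{strongly $k$-critical} if it is not $(k-1)$-colorable, but every graph obtained from it by splitting one vertex is.
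\end{defi}

Splitting off single edges shows that a strongly $k$-critical graph is $k$-critical. Note also that the two halves of the split vertex get different colors in every $(k-1)$-coloring.

\begin{lemma}\label{lem:apex}
If we add to a $(k-1)$-critical graph $Y$ a vertex $z$ adjacent to all its vertices, we get a strongly $k$-critical graph.
\end{lemma}

\begin{proof}
The new graph is not $(k-1)$-colorable. Suppose first that a vertex $v$ of $Y$ is split into $v'$ and $v''$, with $v'$ adjacent to $z$. Let $u$ be a neighbor of $v''$ and color $Y-uv$ with $k-2$ colors. Give the color of $v$ to $v'$, and a new color to $v''$ and $z$.

Suppose next that $z$ is split into $z'$ and $z''$, with neighborhoods $A'$ and $A''$. As $Y$ is connected, it has an edge $e$ between $A'$ and $A''$. In a $(k-2)$-coloring of $Y-e$ the ends of $e$ have the same color $\beta$. Replace $\beta$ by a new color $\alpha$ on $A''$. This gives a coloring of $Y$, and we can color $z'$ with $\alpha$ and $z''$ with $\beta$.
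\end{proof}

\begin{defi}
Let $v$ be a vertex of a $k$-critical graph, and partition its edges into nonempty sets $E_1,\dots,E_t$, where $t\ge2$. To \emph{expand} $v$ we replace it by independent vertices $u_1,\dots,u_t$, where $u_i$ takes over the edges in $E_i$, and we add a new clique $C$ of $k-2$ vertices that are adjacent to all the $u_i$.
\end{defi}

\begin{lemma}\label{lem:expand}
Expanding a vertex of a strongly $k$-critical graph $G$ gives a strongly $k$-critical graph.
\end{lemma}

\begin{proof}
A $(k-1)$-coloring of the new graph would give the same color to all the $u_i$ and would yield a coloring of $G$. So there is none.

Let us split a vertex $x$ of the new graph. If $x$ is an old vertex, color the corresponding split of $G$, give the color of $v$ to all the $u_i$, and use the other colors on $C$.

If $x$ is a new vertex, then it has neighbors both in $C$ and outside $C$. So we can name its halves $x'$ and $x''$ in such a way that $x'$ has a neighbor $y\in C$ and $x''$ has a neighbor outside $C$.

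Suppose $x=u_i$. In $G$, split off from $v$ those edges of $E_i$ that go to $x''$, and color the result. Say that the half with these edges gets the color $\beta$ and the other half gets $\alpha$. Give $\beta$ to $x''$, and give $\alpha$ to $x'$ and to all $u_j$ with $j\ne i$. Color $C$ with the colors other than $\alpha$ so that $y$ gets $\beta$.

Suppose $x\in C$, and let $u_i$ be a neighbor of $x''$. In $G$, split off $E_i$ from $v$, and define $\beta$ and $\alpha$ as before. Give $\beta$ to $u_i$ and $\alpha$ to the other $u_j$. Use the remaining $k-3$ colors on $C\setminus\{x\}$. Finally, give $\beta$ to $x'$ and the color of $y$ to $x''$. In both cases the coloring is proper.
\end{proof}

We only need one type of expansion. In a \emph{standard expansion} of a vertex of degree $d>a^2$ we take $t=a+1$, let $E_1,\dots,E_a$ have $a$ edges each, and regard $u_{a+1}$ as the same vertex as $v$. Its effect on a $k$-critical graph is the following.
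\begin{itemize}
\item The degree of $v$ drops by $M$, and the other old degrees do not change.
\item There are $a+k-2=r$ new vertices, all of degree $r$.
\end{itemize}
It can be performed whenever $d-M\ge r$, since then $d\ge a^2+a$. We will also use standard expansions in $(k-1)$-critical graphs, with the same value of $a$. There $r$ is replaced by $r-1$ and $M$ by $M+1$.

\begin{prop}\label{prop:congr}
Let $M>0$. Suppose that $Y$ is a $(k-1)$-critical graph whose order is congruent to $r$ modulo $M$, and whose degrees are all at least $r-1$ and congruent to $r-1$ modulo $M$. Then there is an $r$-regular $k$-critical graph with more vertices than $Y$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:apex} gives a strongly $k$-critical graph in which every degree has the form $r+jM$ with $j\ge0$. Perform $j$ standard expansions at each vertex of degree $r+jM$ and apply Lemma~\ref{lem:expand}.
\end{proof}

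\subsection{Degrees above the threshold}

To meet the congruences of Proposition~\ref{prop:congr} we use the construction of Haj\'os \cite{Hajos}. Given disjoint $4$-critical graphs with edges $uv$ and $u'v'$, we delete these edges, identify $u$ with $u'$, and join $v$ to $v'$. It is well known that this \emph{Haj\'os sum} is again $4$-critical.

\begin{lemma}\label{lem:residues}
For all $M\ge1$ and $D\ge4$ there is a $4$-critical graph of minimum degree at least $D$ whose numbers of vertices and edges have any prescribed residues modulo $M$.
\end{lemma}

\begin{proof}
The vector $(|V|-1,|E|-1)$ is additive under Haj\'os sums. For $K_4$, the wheel with five spokes, and the Gr\"otzsch graph, all of which are $4$-critical, it equals $(3,5)$, $(5,9)$, and $(10,19)$. These vectors generate $\mathbb{Z}^2$, so some iterated sum of these graphs has the prescribed residues. At each of its vertices form $M$ further sums with copies of a $D$-regular $4$-critical graph from Theorem~\ref{thm:main}. This raises the degree of that vertex by $M(D-2)$, adds only vertices of degree $D$, and keeps both residues.
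\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:general}]
The case $k=4$ is contained in Theorem~\ref{thm:main}. For $k\ge5$ we have to find arbitrarily large graphs $Y$ as in Proposition~\ref{prop:congr}.

Let $k=5$. Then $M=a^2-3$ and $r=a+3$. So either $M$ is odd, or $M\equiv2\pmod4$ and $r$ is even. In both cases there is an odd $D\ge\max(5,r-1)$ congruent to $r-1$ modulo $M$. Let $p$ be an odd prime not dividing $M$. By Theorems~\ref{thm:exist} and~\ref{thm:crit} there is a $j$ such that $D$-regular $4$-critical graphs of order $4p^jN$ exist for all large odd $N$. The congruence $4p^jN\equiv r\pmod M$ has arbitrarily large odd solutions in both cases, so we are done.

Let $k\ge6$. Take a graph from Lemma~\ref{lem:residues} with any $D\ge r+M(M+1)$, and add $k-5$ vertices adjacent to each other and to all old vertices. By Lemma~\ref{lem:apex} the resulting graph $Y_0$ is strongly $(k-1)$-critical. We choose the residues so that its order $n$ and its number of edges $e$ satisfy
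$$n\equiv r\quad\mbox{and}\quad e\equiv\binom r2\pmod M.$$
For each vertex $v$ of $Y_0$ let $0\le j_v<M$ be congruent to $\deg(v)-(r-1)$ modulo $M$. Perform $j_v$ standard expansions at $v$. Each lowers the degree of $v$ by $M+1$. So we obtain a $(k-1)$-critical graph $Y$ whose degrees are at least $r-1$ and congruent to $r-1$ modulo $M$. Its order is
$$n+(r-1)\sum_v j_v\equiv n+(r-1)\bigl(2e-(r-1)n\bigr)\equiv r\pmod M,$$
and it tends to infinity with $D$.
\end{proof}

\subsection{Degrees at or below the threshold}

\begin{defi}
A \emph{$q$-reducer} in a graph is a pair $(C,I)$, where $C$ is a clique of $q-1$ vertices, $I$ is an independent set, and the neighbors outside $C$ of each vertex of $C$ are exactly the vertices of $I$.
\end{defi}

\begin{thm}[Molloy and Reed \cite{MR}]\label{thm:MR}
There is a constant $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$ and all $q\le\Delta$ with $(\Delta-q+1)(\Delta-q+2)\le\Delta$. If a graph of maximum degree at most $\Delta$ has chromatic number $q+1$ and contains no $q$-reducer, then some vertex and its neighbors induce a subgraph of chromatic number $q+1$.
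\end{thm}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:general}]
Let $k>\Delta_0$ and $M\le0$. Then $a(a+1)=r+M\le r$, so Theorem~\ref{thm:MR} applies with $\Delta=r$ and $q=k-1$. It shows that a $k$-critical graph of maximum degree at most $r$ with no $(k-1)$-reducer has at most $r+1$ vertices.

Suppose that a $k$-critical graph of maximum degree at most $r$ does have a $(k-1)$-reducer $(C,I)$. Delete $C$ and identify $I$ to a single vertex $v$. The $(k-1)$-colorings of the subgraph induced by $C\cup I$ are constant on $I$, and any color can be the constant. Hence no two vertices of $I$ have a common neighbor outside $C$, as one of the two edges would not be critical. For the same reason the new graph is $k$-critical. The degrees of the vertices outside $C\cup I$ do not change.

Call $\varepsilon(x)=r-\deg(x)$ the \emph{deficit} of a vertex $x$. Every vertex of $C$ has deficit $j=a+1-|I|\ge0$. A vertex $u\in I$ has $a-\varepsilon(u)$ neighbors outside $C$. Therefore
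\begin{equation}\label{eq:deficit}
\varepsilon(v)=r-a|I|+\sum_{u\in I}\varepsilon(u)=-M+ja+\sum_{u\in I}\varepsilon(u).
\end{equation}
In particular, the maximum degree is still at most $r$. Starting with an $r$-regular $k$-critical graph we can thus repeat this step until at most $r+1$ vertices remain.

If $M=0$, then by (\ref{eq:deficit}) all graphs in the process are $r$-regular. The last one is $K_{r+1}$, so $a=1$ and $M=3-k<0$. Hence in this case there is no $r$-regular $k$-critical graph at all.

If $M<0$, then each step replaces at most $r+1$ vertices by one whose deficit is larger than all of theirs. By induction a vertex of deficit $i$ stands for at most $(r+1)^i$ original vertices. All deficits in a $k$-critical graph are at most $r-(k-1)=a-1$. So the original graph has at most $(r+1)^a$ vertices.
\end{proof}

\section{Open problems}

Our constructions give infinitely many orders for each admissible degree, but not all orders. For example, a quadrangulation always has an even number of edges.

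\begin{problem}
Let $r\ge4$. Is there an $r$-regular, $r$-connected, $4$-critical graph on $n$ vertices for every large enough $n$ for which $rn$ is even?
\end{problem}

The graphs of Theorem~\ref{thm:main} have no short odd cycles, but their $4$-cycles are the reason why they are not $3$-colorable. So the following question seems to need a different method.

\begin{problem}
Are there $r$-regular $4$-critical graphs of arbitrarily large girth for every large enough $r$?
\end{problem}

Finally, the second part of Theorem~\ref{thm:general} inherits the large constant of Theorem~\ref{thm:MR}. This leaves finitely many pairs $(k,r)$ undecided.

\begin{problem}
For which pairs with $6\le k<k_0$ and $k\le r\le k-2+\sqrt{k-2}$ are there infinitely many $r$-regular $k$-critical graphs?
\end{problem}

\end{document}
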